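# Maximum Likelihood for Linear Mixed-Effects Models with a Fixed Number of Clusters and Exponentially Many Random Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study maximum likelihood (ML) in a linear mixed-effects model with a fixed number of clusters, each of size about $n$, and with $q$ candidate random effects, each having its own variance. Existing theory for this setting requires $q=o(n^{1/2})$ and nearly orthogonal covariates. We show that, for correlated Gaussian covariates and sparse random effects, $q$ may be as large as $\exp(n^c)$ for some $c>0$. The likelihood is not penalized, and the error variance is only required to stay above an arbitrary positive constant. All $q$ estimated standard deviations converge uniformly to their realized values, at the optimal rate up to logarithmic factors. Hence chi-square confidence intervals remain valid, and thresholding one fit selects the right random effects. This happens although ML overfits. Its estimator of the error variance is consistent if and only if $q=o(n)$, and the fitted model absorbs all of the noise when $q/n\to\infty$.

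## 1. Introduction

Linear mixed-effects models are the standard tool for clustered data, and their variance components are usually estimated by maximum likelihood (ML) or restricted ML. The classical theory of Hartley and Rao [7] and Miller [15] lets the number $m$ of clusters grow, with a fixed number $q$ of random effects per cluster. Lyu and Welsh [12] let the cluster sizes grow as well, and Ekvall and Bottai [5] obtain inference that is uniform near the boundary of the parameter space. Many studies, however, have a few large clusters and a long list of covariates whose effects may vary between them. Whether all such random slopes should be kept in the model is a matter of debate; see Barr et al. [1] and Matuschek et al. [14].

Chang, Huang and Ing [2] developed a theory for fixed $m$. A variance component then cannot be estimated consistently. They showed that its ML estimator tracks the *realized* variance $m^{-1}\sum_i b_{i,k}^2$ of the random effects, and derived a chi-square confidence interval from this. They assume that $q=o(n^{1/2})$, where $n$ is the smallest cluster size, that the covariates are asymptotically orthogonal, and that the random effects are uncorrelated. They leave general correlated covariates and correlated random effects open, and they name model selection as a main motivation.

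For large $q$, the mixed-model literature turns to penalties, proxy covariance matrices or moment estimators, as in Fan and Li [6], Li, Cai and Li [11], and Yue, Lila and Shojaie [23]. Alternatively it gives all covariates one common variance, as in Jiang et al. [8]. Unpenalized ML with one variance per covariate is known in signal processing as sparse Bayesian learning (Tipping [17]). Wipf and Rao [20] analyzed it without noise, and Khanna and Murthy [9] proved support recovery when $m$ is large. For noisy data and $m=1$, Yee and Atchadé [22] obtained guarantees for orthogonal designs and posed non-orthogonal designs as an open problem. Xiao and Slock [21] describe a typical coordinate of a stationary point for independent Gaussian covariates with $q$ proportional to $n$, assuming curvature and continuation properties of that point. We know of no consistency theorem for this estimator with noisy data, fixed $m$ and $q>n$.

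In this article we prove such a theorem. With a bounded number of true random effects, ML recovers all realized standard deviations with a maximal error of $n^{-1/2}$ times a power of $\log(nq)$. The candidate covariates are Gaussian and may be strongly correlated. The model may also contain non-random covariates, such as an intercept, whose random effects have an unstructured covariance matrix. The errors and the random effects need not be normal. We also show that the ML estimator of the error variance breaks down exactly when $q$ becomes comparable to $n$. Thus one half of the theory in [2] stops at $q=o(n)$, while the other half extends to $q=\exp(n^c)$.

The likelihood is not concave and has about as many effective parameters as the noise can support, so we do not expand it. We remove one covariate and maximize over the variances of all remaining Gaussian covariates. By rotation invariance, the resulting value depends on a residual vector mainly through its length. We show that it increases with that length in every cluster. A wrong coefficient for the removed covariate lengthens the residual and therefore lowers the likelihood, however much the other covariates overfit. Removing a column is also the starting point in [21]. Related reductions are used for the convex minimum $\ell_1$-norm interpolator; see Wang, Donhauser and Yang [19] and Kur and Pathak [10].

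Section 2 gives the model and conditions, Section 3 the results, and Section 4 their limitations. The appendices contain all proofs.

## 2. Linear Mixed-Effects Models

The data satisfy
$$y_i=X_i\beta_0+Z_ib_i+\epsilon_i,\qquad i=1,\dots,m,$$
where $X_i$ is $n_i\times p$ and $Z_i$ is $n_i\times q$ with columns $z_{i,k}$. Put $n=\min_i n_i$ and $N=\sum_i n_i$. The columns in $A=\{1,\dots,d\}$, where $0\le d<q$, are non-random. The other columns are Gaussian.

The fitted model takes $b_i\sim N(0,D)$ and $\epsilon_i\sim N(0,v^2I)$, with
$$D=\mathrm{diag}(D_A,\sigma_{d+1}^2,\dots,\sigma_q^2).$$
The block $D_A$ ranges either over diagonal or over all positive semidefinite matrices. The diagonal entries of $D$ are $\sigma_1^2,\dots,\sigma_q^2$. The error variance ranges over a closed set $V$ with minimum $v_*^2>0$. Thus $V=[v_*^2,\infty)$ gives joint estimation, and $V=\{v_*^2\}$ fixes $v^2$ at a value that need not be correct.

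An ML estimator $(\hat\beta,\hat D,\hat v^2)$ is any global minimizer of
$$\ell(\beta,D,v^2)=\sum_{i=1}^m\big\{\log\det\Sigma_i+(y_i-X_i\beta)'\Sigma_i^{-1}(y_i-X_i\beta)\big\},\qquad \Sigma_i=v^2I+Z_iDZ_i'.$$
A minimizer exists almost surely under the conditions below, because $\log\det\Sigma_i\to\infty$ as $(D,v^2)$ leaves compact sets. The empirical best linear unbiased predictor (BLUP) and the realized standard deviation are
$$\hat b_i=\hat DZ_i'\hat\Sigma_i^{-1}(y_i-X_i\hat\beta),\qquad \tilde\sigma_k=\Big(\frac1m\sum_{i=1}^m b_{i,k}^2\Big)^{1/2}.$$

We let $n\to\infty$ and impose the following conditions, for a constant $\kappa\ge1$.

**(A0)** The number $m$ is fixed, $n_i\le\kappa n$, and $\kappa^{-1}\le v_*^2\le\kappa$.

**(A1)** The matrices $X_i$ and $Z_{i,A}$ are non-random, and $\|z_{i,k}\|^2\le\kappa n$ for $k\in A$. Moreover $Z_{i,A}'(I-\Pi_i)Z_{i,A}\succeq(n/\kappa)I$, where $\Pi_i$ projects onto the column space of $X_i$.

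**(A2)** The rows formed by the last $q-d$ columns of $Z_i$ are $N(0,\Psi_i)$, independently within and between clusters. The eigenvalues of $\Psi_i$ are at least $\kappa^{-1}$, and its diagonal entries are at most $\kappa$.

**(A3)** The collection $\{b_i,\epsilon_i\}$ is independent of $\{Z_i\}$. The numbers $\sigma_{k,0}^2=\max_i\mathrm E\,b_{i,k}^2$ satisfy $\sum_k\sigma_{k,0}^2\le n^\kappa$. Also, $\mathrm E\,\epsilon_i\epsilon_i'\preceq\kappa I$ and $P(n/\kappa\le\|\epsilon_i\|^2\le\kappa n)\to1$.

Condition (A2) does not bound the largest eigenvalue of $\Psi_i$. Condition (A3) allows non-normal, dependent or heteroscedastic errors. It also allows arbitrarily correlated, or even non-random, effects $b_i$. So the fitted distributions may be misspecified.

Let $\omega$ be the largest absolute row sum of the matrices $\Psi_i^{-1}$, and define
$$L=\log(e+q/n),\qquad u=\log q+(p+d+1)\log n,\qquad s=\sum_{k=1}^q\log(1+\sqrt n\,\sigma_{k,0}).$$
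The quantity $s$ measures sparsity. It is $O(q_0\log n)$ if only $q_0$ of the $\sigma_{k,0}$ are nonzero.

## 3. Asymptotic Properties

### 3.1. Random effects and their variances

For $a\ge1$, put
$$\delta_n=\frac{L^a(\omega+\sqrt{u+s})}{\sqrt n},\qquad \delta_n^*=\frac{L^a(\omega+\sqrt u)}{\sqrt n}.$$

**Theorem 1.** *There is a constant $a$, depending only on $m$ and $\kappa$, with the following property. Assume (A0)–(A3) and $\delta_n\to0$. Then every ML estimator satisfies*
$$\max_{1\le k\le q}|\hat\sigma_k-\tilde\sigma_k|=O_p(\delta_n),\qquad \max_{i,k}|\hat b_{i,k}-b_{i,k}|=O_p(\delta_n).$$
*If $D_A$ is unstructured, then also*
$$\sup_{\|w\|=1}\Big|(w'\hat D_Aw)^{1/2}-\Big\{\frac1m\sum_{i=1}^m(w'b_{i,A})^2\Big\}^{1/2}\Big|=O_p(\delta_n).$$
*If in addition $L^a\sum_k\sigma_{k,0}=o(\sqrt n)$, then these bounds hold with $\delta_n^*$ in place of $\delta_n$.*

Consistency thus holds with up to $n$ true random effects, apart from logarithmic factors. With up to $\sqrt n$ bounded variance components, again apart from such factors, the rate does not depend on their number.

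**Example 1.** Let $p$, $d$, $q_0$ and the nonzero variances be fixed. Let $\Psi_i$ be the autoregressive correlation matrix $(\rho^{|j-k|})$, or the matrix with all correlations equal to $\rho$, where $0\le\rho<1$. In both cases $\omega\le2/(1-\rho)$. The error in Theorem 1 is then
$$O_p\big(L^a\{\log(nq)/n\}^{1/2}\big).$$
It tends to zero for $q\le\exp(n^c)$ with $c<1/(2a+1)$, and it is $O_p\{(\log n/n)^{1/2}\}$ for $q=O(n)$.

For $q\ge n$, only the factor $L^a$ could be improved uniformly over sparse models. To see this, take $p=d=0$, $\Psi_i=I$ and standard normal errors. Place one normal random effect of variance $\sigma^2=c'\log q/n$ at a uniformly random position. Each such model has Kullback–Leibler divergence at most $N\sigma^2/2$ from the model without random effects. For small $c'$, Fano's inequality shows that any guess of the position fails with probability at least $1/2$. Hence no estimator of $(\tilde\sigma_k)$ has maximal error $o_p(\sigma)$.

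The first consequence of Theorem 1 is that the interval of [2] needs no correction for the other $q-1$ estimated variances.

**Corollary 1.** *Assume the conditions of Theorem 1.*

*(i) If $b_{1,k},\dots,b_{m,k}$ are independent $N(0,\sigma_{k,0}^2)$ and $\sigma_{k,0}/\delta_n\to\infty$, then $m\hat\sigma_k^2/\sigma_{k,0}^2\xrightarrow{d}\chi^2_m$. Hence*
$$\big(m\hat\sigma_k^2/\chi^2_{m,1-\alpha/2},\ m\hat\sigma_k^2/\chi^2_{m,\alpha/2}\big)$$
*covers $\sigma_{k,0}^2$ with probability tending to $1-\alpha$, where $\chi^2_{m,\alpha}$ is the $\alpha$-quantile of $\chi^2_m$.*

*(ii) If $d$ and $D_0$ are fixed, $D_A$ is unstructured, and the $b_{i,A}$ are independent $N(0,D_0)$, then $m\hat D_A$ converges in distribution to the Wishart law with $m$ degrees of freedom and scale $D_0$.*

The second consequence is that selecting random effects needs no search over submodels. Let $\gamma_0=\{k:\sigma_{k,0}>0\}$ and $q_0=|\gamma_0|$.

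**Corollary 2.** *Under the conditions of Theorem 1, let $\hat\gamma=\{k:\hat\sigma_k>t_n\}$, where $t_n/\delta_n\to\infty$. Then $P(\hat\gamma\subset\gamma_0)\to1$ and*
$$\sum_{i,k}\big(\hat b_{i,k}1\{k\in\hat\gamma\}-b_{i,k}\big)^2=O_p(q_0t_n^2).$$
*If $P(\min_{k\in\gamma_0}\tilde\sigma_k>2t_n)\to1$, then $P(\hat\gamma=\gamma_0)\to1$. For normal effects as in Corollary 1(i), it suffices that $\sum_{k\in\gamma_0}(t_n/\sigma_{k,0})^m\to0$.*

In both corollaries, $\delta_n^*$ may replace $\delta_n$ under the last condition of Theorem 1. Taking $m=1$, a non-random $b_1$ and $V=\{v_*^2\}$ gives support recovery and a nearly minimax error for thresholded sparse Bayesian learning. This answers the question of Yee and Atchadé [22] for Gaussian designs, including the equicorrelated designs of their simulations. Our version truncates the BLUP, whereas theirs recomputes it after thresholding.

**Remark 1.** A random intercept usually comes with a fixed intercept, which (A1) excludes. Suppose instead that $X_i=(X_i^0,Z_{i,A})$ and that (A1) holds for $X_i^0$. Then Theorem 1 holds with $b_{i,A}$ replaced by $b_{i,A}-m^{-1}\sum_jb_{j,A}$. For these components, the limits in Corollary 1 have $m-1$ degrees of freedom.

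### 3.2. The error variance

Theorem 1 does not say that the extra covariates are idle. The next result shows that they fit the noise as soon as there are enough of them.

**Theorem 2.** *Assume the conditions of Theorem 1. Let $V=[v_*^2,\infty)$, and let the errors be independent $N(0,v_0^2)$ with a fixed $v_0^2>v_*^2$.*

*(i) If $q/n\to0$, then $\hat v^2\xrightarrow{p}v_0^2$.*

*(ii) If $\liminf q/n>0$, then $P(\hat v^2\le v_0^2-c)\to1$ for some $c>0$.*

*(iii) If $q/n\to\infty$, then $\hat v^2\xrightarrow{p}v_*^2$ and $N^{-1}\sum_i\|y_i-X_i\hat\beta-Z_i\hat b_i\|^2\xrightarrow{p}0$.*

In case (iii) the fitted values reproduce the noise, and $\hat v^2$ falls to whatever lower bound was chosen. Every coordinate of the same fit is nevertheless accurate.

**Remark 2.** With normal errors, no lower bound on $v^2$ is needed if $p+q\le(1-c)\max_in_i$ for a constant $c>0$. The minimizer over $v^2\in(0,\infty)$ then exceeds $cv_0^2/(2m)$ with probability tending to one, so Theorem 1 applies to it.

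## 4. Discussion

With a fixed number of clusters, adding exponentially many irrelevant Gaussian covariates with random slopes ruins the ML estimator of the error variance. It does not affect first-order inference on the variance components that matter.

The results have four limitations. First, they concern the global maximizer of the likelihood, which we do not know how to compute efficiently for large $q$. The proof also covers any local maximizer whose criterion $\ell$ is within $\Gamma$ of the minimum, with $s+\Gamma$ in place of $s$ in $\delta_n$. It says nothing about other local maximizers. Second, the candidate covariates are Gaussian, because the proof uses rotation invariance. Third, we need comparable cluster sizes, unlike [2], and a positive lower bound on $v^2$ outside the range of Remark 2. Fourth, we have not optimized the exponent $a$. Whether consistency holds for all $\log q=o(n)$ remains open.

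## Appendix A. Auxiliary Lemmas

Dividing the response by $v_*$ and enlarging $\kappa$, we take $v_*=1$. The letters $C,c$ denote positive constants that depend only on $m$ and $\kappa$, and $n$ is taken large. Since $\delta_n\to0$, we have $u=o(n/L)$.

Put $C_0=2\kappa^2$, and let $\mathcal E$ be the event that $\|z_{i,j}\|^2\le C_0n$ for all $i,j$. Chi-square tail bounds and $\log q=o(n)$ give $P(\mathcal E)\to1$. Write $\bar L=\log(eL)$, so that $1\le\bar L\le L$.

Fix $k>d$ and put $J=A\cup\{k\}$. Let $W_i$ consist of the $q'=q-d-1$ columns of $Z_i$ outside $J$. For $e=(e_1,\dots,e_m)$ with $e_i\in\mathbb R^{n_i}$, define
$$F(e)=\min\sum_{i=1}^m\big(\log\det\Sigma_i+e_i'\Sigma_i^{-1}e_i\big),\qquad \Sigma_i=v^2I+W_i\Theta W_i'.$$
The minimum is over $v^2\in V$ and diagonal $\Theta\succeq0$. For $\lambda\in\mathbb R^m$, write $\lambda\circ e=(\lambda_ie_i)_i$.

For an array $x=(x_{i,j})$ with $m$ rows, write $Wx=(W_ix_i)_i$, $|x_j|=(\sum_ix_{i,j}^2)^{1/2}$ and
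$$S(x)=\sum_j\log(1+\sqrt n\,|x_j|).$$
The function $S$ is subadditive and increasing in each $|x_{i,j}|$. It satisfies $S(x)\le\sqrt n\sum_j|x_j|$, and $S(tx)\le tS(x)$ for $t\ge1$. Let $b_J$ and $b_W$ be the parts of the array $b$ inside and outside $J$.

The first lemma is deterministic.

**Lemma 1.** *(i) $0\le F(e)\le\|e\|^2$, and $\sqrt F$ is 1-Lipschitz.*

*(ii) $F(\lambda\circ e)$ is a concave function of $(\lambda_1^2,\dots,\lambda_m^2)$, nondecreasing in each argument.*

*(iii) On $\mathcal E$, with $C_1=2mC_0+1$,*
$$|F(e+Wx)-F(e)|\le C_1S(x),\qquad \min\ell\le F(Wb_W+\epsilon)+C_1S(b_J).$$

The next two lemmas bound the cost of fitting noise from above and from below.

**Lemma 2.** *Let $e$ be non-random with $\|e_i\|^2\le\kappa n$. There are constants $c_0,C_2$, depending only on $m$ and $\kappa$, for which the following hold.*

*(i) Let $M\ge2$ and $K\ge1$ be integers with $4KM\le q'$, and put $\tau=c_0\sqrt{\log M}$. On $\mathcal E$, outside an event of probability $m\exp(-K/2)$,*
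$$F(e)\le\exp\{-K\tau^2/(C_0n)\}\|e\|^2+C_1mK\log(1+\tau).$$

*(ii) On $\mathcal E$, outside an event of probability $m\exp(-cn/L)$, we have $F(e)\le C_2n\bar L^2/L$.*

**Lemma 3.** *There is a constant $a_0\ge30$, depending only on $m$ and $\kappa$, such that the following holds with $\Lambda=\exp(a_0\bar L)$. Let $e_i$ be non-random with $\|e_i\|^2\ge n/(2\kappa)$. With probability at least $1-\exp(-n)$, the function $F$ exceeds $(C_2+2)n\bar L^2/L$ at every vector whose $i$th block is $\Lambda e_i$.*

The last lemma shows that the direction of the noise matters little.

**Lemma 4.** *Let $G(e)=F(Wx+e)$ for a non-random $x$. Let $\tilde e_i\neq0$ be non-random vectors, and let $\mathcal V_i$ be non-random subspaces of dimension at most $p+d+2$. Put*
$$\mathcal U=\{e:e_i\in\mathcal V_i,\ \|e_i\|^2\le2\kappa n\text{ for all }i\},\qquad e_i^\circ=\|e_i\|\,\tilde e_i/\|\tilde e_i\|.$$
*With probability at least $1-C\exp(-2u)$, every $e\in\mathcal U$ satisfies*
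$$\big|\sqrt{G(e)}-\sqrt{G(e^\circ)}\big|\le C\sqrt{u/n}\,\|e-e^\circ\|+C/n.$$

## Appendix B. Theoretical Proofs

### B.1. Proof of Theorem 1

Take $a=2a_0+1$ and put $Q=n/(L\Lambda^2)$. Then $cn/L^a\le Q\le n$.

**Step 1: a good event.** Let $P_i^0$ project onto the span of $(X_i,Z_{i,A})$. Jensen's inequality gives $\mathrm E\,S(b)\le\sqrt m\,s$. By (A3) and Markov's inequality, with probability at least $1-C/M_0-o(1)$ we have
$$n/\kappa\le\|\epsilon_i\|^2\le\kappa n,\quad \|P_i^0\epsilon_i\|^2\le u,\quad \max_j|b_j|\le n^\kappa,\quad S(b)\le M_0s,\quad \sum_j|b_j|\le M_0\sum_j\sigma_{j,0}.$$
Here $M_0\ge1$ is an arbitrary constant. Condition on such a pair $(b,\epsilon)$. For each $k>d$, everything below holds on $\mathcal E$ outside an event of conditional probability $C\exp(-2u)$. Since $q\exp(-2u)\to0$, it holds for all $k$ simultaneously.

Regress the $k$th covariate on the other Gaussian covariates:
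$$z_{i,k}=W_i\eta_i+\zeta_i.$$
Here $\|\eta_i\|_1\le\kappa\omega$, and $\zeta_i\sim N(0,\psi_iI)$ is independent of $W_i$, with $\kappa^{-1}\le\psi_i\le\kappa$. Put $\bar\zeta_i=(I-P_i^0)\zeta_i$. Gaussian tail bounds and $p+d=o(n)$ give
$$\|\bar\zeta_i\|^2\ge n/(2\kappa),\qquad \|\zeta_i\|^2\le C_0n,\qquad (\bar\zeta_i'\epsilon_i)^2\le Cun.$$
Let $P_i$ project onto the span of $(X_i,Z_{i,A},\zeta_i)$, and put $\tilde\epsilon_i=(I-P_i)\epsilon_i$. Then
$$\|P_i\epsilon_i\|^2\le Cu,\qquad n/(2\kappa)\le\|\tilde\epsilon_i\|^2\le\kappa n.\tag{B.1}$$
For all vectors $\xi,h_A$ and scalars $h$, we also have
$$\|X_i\xi+Z_{i,A}h_A+h\zeta_i\|^2\ge cn(\|h_A\|^2+h^2).\tag{B.2}$$
Indeed, applying $I-P_i^0$ controls $h$. The bound on $\|\zeta_i\|$ and (A1) then control $h_A$.

Now condition also on the $\zeta_i$, which leaves the law of $W$ unchanged. Put $G(e)=F(Wb_W+e)$. Apply Lemmas 2(ii) and 3 to $\tilde\epsilon$. Apply Lemma 4 with $\tilde e=\tilde\epsilon$, and with $\mathcal V_i$ spanned by $\tilde\epsilon_i$ and the range of $P_i$.

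By Lemma 1, $G(e)\le\|e\|^2+C_1S(b)\le Cn$ whenever $\|e\|^2\le2m\kappa n$. Hence Lemma 4 yields
$$|G(e)-G(e^\circ)|\le C\sqrt u\,\|e-e^\circ\|+C\qquad(e\in\mathcal U).\tag{B.3}$$

Let $Y=Wb_W+\tilde\epsilon$, and let $Y^{(i)}$ be $Y$ with its $i$th block multiplied by $\Lambda$. Lemmas 1(iii), 2(ii) and 3 give
$$F(Y^{(i)})-F(Y)\ge2n\bar L^2/L-C_1(\Lambda+1)S(b)\ge n/L,$$
because $\delta_n\to0$ implies $\Lambda s=o(n/L)$. Now let $1\le\lambda_i^2\le2$ for all $i$. Use monotonicity to lower all $\lambda_i$ except the largest to one, and then use concavity on $[1,\Lambda^2]$. By Lemma 1(ii), this gives
$$F(\lambda\circ Y)\ge G(\tilde\epsilon)+Q\max_i(\lambda_i^2-1).\tag{B.4}$$

**Step 2: growth of the profiled criterion.** For $\beta\in\mathbb R^p$ and $t=(t_1,\dots,t_m)$ with $t_i\in\mathbb R^J$, put $h_i=b_{i,k}-t_{i,k}$ and
$$R_i(\beta,t)=y_i-X_i\beta-Z_{i,J}t_i=W_i(b_{i,W}+h_i\eta_i)+\tilde\epsilon_i+g_i,$$
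where
$$g_i=P_i\epsilon_i+X_i(\beta_0-\beta)+Z_{i,A}(b_{i,A}-t_{i,A})+h_i\zeta_i.$$
The vector $g_i$ lies in the range of $P_i$, so it is orthogonal to $\tilde\epsilon_i$. Put $\rho_i=\|g_i\|/\|\tilde\epsilon_i\|$ and $\Delta=\min\{1,\max_i\rho_i\}$. By (B.1) and (B.2),
$$\|t_i-b_{i,J}\|\le C\big(\rho_i+\sqrt{u/n}\big).\tag{B.5}$$

To bring long residuals into $\mathcal U$, define
$$\lambda_i^2=\min\{1+\rho_i^2,2\},\qquad \mu_i=\lambda_i(1+\rho_i^2)^{-1/2}\le1,\qquad e_i=\mu_i(\tilde\epsilon_i+g_i).$$
Then $e\in\mathcal U$, $e^\circ=\lambda\circ\tilde\epsilon$ and $\max_i\lambda_i^2=1+\Delta^2$. Treating $\rho_i\le1$ and $\rho_i>1$ separately, we obtain
$$\lambda_i-1\le\Delta^2,\quad 1-\mu_i\le\Delta^2,\quad \|e-e^\circ\|\le C\sqrt n\,\Delta,\quad \mu_i|h_i|\le C\big(\Delta+\sqrt{u/n}\big).$$
The last bound uses (B.5) and $\mu_i\rho_i\le\sqrt2\,\Delta$.

We now compare $R=R(\beta,t)$ with $Y$ in three stages. Since
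$$\mu_iR_i=W_ib_{i,W}+e_i+W_i\{(\mu_i-1)b_{i,W}+\mu_ih_i\eta_i\},$$
Lemma 1(ii)–(iii) gives
$$F(R)\ge F(\mu\circ R)\ge G(e)-C_1S(\Delta^2b)-C\omega(\sqrt n\,\Delta+\sqrt u).$$
Next, (B.3) gives $G(e)\ge G(e^\circ)-C\sqrt{nu}\,\Delta-C$. Finally, Lemma 1(iii) and (B.4) give
$$G(e^\circ)\ge F(\lambda\circ Y)-C_1S(\Delta^2b)\ge G(\tilde\epsilon)+Q\Delta^2-C_1S(\Delta^2b).$$
Thus, for all $(\beta,t)$,
$$F(R)\ge G(\tilde\epsilon)+Q\Delta^2-C\sqrt n(\omega+\sqrt u)\Delta-C(\omega^2+u)-2C_1S(\Delta^2b).\tag{B.6}$$

**Step 3: localization.** We have $\epsilon\in\mathcal U$. By (B.1), $\|\epsilon-\epsilon^\circ\|\le C\sqrt u$ and $\|\epsilon^\circ-\tilde\epsilon\|\le Cu/\sqrt n$. So (B.3) and Lemma 1(i) give $G(\epsilon)\le G(\tilde\epsilon)+Cu$. Also $S(b_J)\le C(d+1)\log n\le Cu$. Lemma 1(iii) therefore gives
$$\min\ell\le G(\tilde\epsilon)+Cu.$$

Suppose that $F(R(\beta,t))\le\min\ell+m$. Then (B.6) shows that
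$$Q\Delta^2\le C\sqrt n(\omega+\sqrt u)\Delta+C(\omega^2+u)+2C_1S(\Delta^2b).$$
Since $S(\Delta^2b)\le M_0s$ and $Q\ge cn/L^a$, this implies $\Delta\le C\sqrt{M_0}\,\delta_n$. In particular $\Delta<1$, so $\Delta=\max_i\rho_i$. By (B.5), we have proved that
$$F(R(\beta,t))\le\min\ell+m\quad\Longrightarrow\quad\max_i\|t_i-b_{i,J}\|\le C\sqrt{M_0}\,\delta_n.\tag{B.7}$$
Under the last condition of the theorem,
$$2C_1S(\Delta^2b)\le2C_1\sqrt n\,\Delta^2\sum_j|b_j|\le Q\Delta^2/2.$$
This term can then be absorbed on the left, and (B.7) holds with $\delta_n^*$.

**Step 4: the estimators.** Put $r_i=y_i-X_i\hat\beta$ and $T=\hat D_J^{1/2}$. Let $\Sigma_i^-=\hat\Sigma_i-Z_{i,J}\hat D_JZ_{i,J}'$ and $H_i=I+TZ_{i,J}'(\Sigma_i^-)^{-1}Z_{i,J}T$. Completing the square gives, for every $x$,
$$(r_i-Z_{i,J}Tx)'(\Sigma_i^-)^{-1}(r_i-Z_{i,J}Tx)+\|x\|^2=r_i'\hat\Sigma_i^{-1}r_i+(x-\hat x_i)'H_i(x-\hat x_i),$$
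where $T\hat x_i=\hat b_{i,J}$.

The matrices $\Sigma_i^-$ are admissible in the definition of $F$, and $\det\Sigma_i^-\le\det\hat\Sigma_i$. Hence the premise of (B.7) holds for $\beta=\hat\beta$ and
$$t_i=\hat b_{i,J}+TH_i^{-1/2}w_i,\qquad \|w_i\|\le1.$$
Taking first $w_i=0$, and then all unit vectors $w_i$, we obtain
$$\|\hat b_{i,J}-b_{i,J}\|+\|\Omega_i\|_{\rm op}^{1/2}\le C\sqrt{M_0}\,\delta_n,\tag{B.8}$$
where
$$\Omega_i=TH_i^{-1}T=\hat D_J-\hat D_JZ_{i,J}'\hat\Sigma_i^{-1}Z_{i,J}\hat D_J.$$
This proves the bound for the BLUPs.

Let $E$ be a symmetric matrix with the block structure allowed for $D_J$. The path $\hat D_J+\theta\hat D_JE\hat D_J$ is feasible for small $|\theta|$. The derivative of $\ell$ along it at $\theta=0$ is
$$\mathrm{tr}\Big\{E\sum_{i=1}^m\big(\hat D_J-\Omega_i-\hat b_{i,J}\hat b_{i,J}'\big)\Big\},$$
and this must vanish. Therefore
$$m\,w'\hat D_Jw=\sum_{i=1}^m\big\{(w'\hat b_{i,J})^2+w'\Omega_iw\big\}$$
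for every coordinate vector $w$. When $D_A$ is unstructured, the same holds for every unit vector $w$ supported on $A$. The triangle inequality in $\mathbb R^{2m}$ and (B.8) now give the remaining bounds. Since $M_0$ was arbitrary, the theorem follows. ∎

*Proof of Remark 1.* Under the modified (A1), inequality (B.5) holds with $t_{i,A}$ replaced by $t_{i,A}+\beta_A-\beta_{0,A}$. Here $\beta_A$ is the fixed coefficient of $Z_{i,A}$. The same proof gives (B.8) with $\hat b_{i,A}+\hat\beta_A-\beta_{0,A}$ in place of $\hat b_{i,A}$. The likelihood equation $\sum_iZ_{i,A}'\hat\Sigma_i^{-1}r_i=0$ implies $\sum_i\hat b_{i,A}=0$. Subtracting the average over $i$ proves the claim. ∎

### B.2. Proofs of Corollaries 1 and 2

Corollary 1 follows from Slutsky's theorem, since the realized variances have exactly the stated laws.

For Corollary 2, work on the event that both maximal errors in Theorem 1 are at most $t_n$. Its probability tends to one. If $k\notin\gamma_0$, then $\tilde\sigma_k=0$, so $k\notin\hat\gamma$. If $k\notin\hat\gamma$, then $\tilde\sigma_k\le2t_n$. These two facts give the error bound and both selection claims. For normal effects, use $P(\tilde\sigma_k\le2t_n)\le C(t_n/\sigma_{k,0})^m$ and a union bound. ∎

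### B.3. Proof of Theorem 2

Fix any $k>d$. By Lemma 1(iii) and $s=o(n)$,
$$\min\ell\le F(\epsilon)+o_p(n).\tag{B.9}$$
Put $\hat Q=\sum_ir_i'\hat\Sigma_i^{-1}r_i$, and let $\mathrm{RSS}=\sum_i\mathrm{dist}^2\{\epsilon_i,\mathrm{span}(X_i,Z_i)\}$. Then
$$\min\ell\ge N\log\hat v^2+\hat Q,\qquad \hat Q\ge\mathrm{RSS}/\hat v^2.\tag{B.10}$$
If $\hat v^2$ is interior to its range, stationarity under a common rescaling of $(D,v^2)$ gives $\hat Q=N$.

(i) Taking $\Theta=0$ and $v^2=v_0^2$ shows that $F(\epsilon)\le N(\log v_0^2+1)+o_p(n)$. Since $p+q=o(n)$, we have $\mathrm{RSS}/N\xrightarrow{p}v_0^2$. By (B.9) and (B.10),
$$\log\hat v^2+v_0^2/\hat v^2\le\log v_0^2+1+o_p(1),$$
which forces $\hat v^2\xrightarrow{p}v_0^2$.

(ii) Let $F_1$ denote $F$ for the set $V=\{1\}$. Rescaling gives $F(\epsilon)\le N\log v_0^2+F_1(\epsilon/v_0)$. In Lemma 2(i), choose a constant $M$ so large that
$$\tau^2/(4C_0)\ge C_1m\log(1+\tau)+1.$$
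Then choose $K=\lfloor c'n\rfloor$, with $c'>0$ so small that $4KM\le q'$ and $K\tau^2\le C_0n$.

We have $\|\epsilon/v_0\|^2\ge n/2$ with probability tending to one, and $\exp(-x)\le1-x/2$ on $[0,1]$. Applying the lemma conditionally on $\epsilon$ therefore gives $F_1(\epsilon/v_0)\le\|\epsilon/v_0\|^2-K$. So
$$\min\ell\le N(\log v_0^2+1)-c'n+o_p(n).$$
Either $\hat v^2=1<v_0^2$, or $\hat Q=N$. In the second case, (B.10) gives $\log\hat v^2\le\log v_0^2-c'n/N+o_p(1)$.

(iii) Here $L\to\infty$, so Lemma 2(ii) and (B.9) give $\min\ell=o_p(n)$. Both terms in the first inequality of (B.10) are nonnegative. Hence $\hat v^2\xrightarrow{p}1$ and $\hat Q=o_p(n)$. The residuals are $\hat v^2\hat\Sigma_i^{-1}r_i$, and their squared norms sum to at most $\hat v^2\hat Q$. ∎

*Proof of Remark 2.* Here $\mathrm{RSS}>0$ almost surely, so a minimizer over $v^2\in(0,\infty)$ exists. It satisfies $\hat Q=N$. By (B.10), $\hat v^2\ge\mathrm{RSS}/N\ge cv_0^2/m-o_p(1)$. ∎

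## Appendix C. Proofs of Auxiliary Lemmas

### C.1. Proof of Lemma 1

For fixed $(v^2,\Theta)$ we have $\Sigma_i\succeq I$. The criterion is therefore a nonnegative constant plus $\sum_i\|\Sigma_i^{-1/2}e_i\|^2$, and its square root is 1-Lipschitz in $e$. At $\lambda\circ e$ it is affine and nondecreasing in the $\lambda_i^2$. Taking the minimum proves the Lipschitz claim and (ii). The choice $\Theta=0$, $v^2=1$ gives $F(e)\le\|e\|^2$.

For (iii), start from a minimizer for $e$. For each column with $x_j\ne0$, add $\theta_j=|x_j|/\sqrt n+|x_j|^2$ to its variance. By the matrix determinant lemma, each log-determinant grows by at most $\sum_j\log(1+C_0n\theta_j)$. The identity
$$r'\{\Sigma+W\mathrm{diag}(\theta_j)W'\}^{-1}r=\min_t\Big\{(r-Wt)'\Sigma^{-1}(r-Wt)+\sum_jt_j^2/\theta_j\Big\}$$
shows that the new quadratic forms at $e+Wx$ exceed the old ones at $e$ by at most $\sum_j|x_j|^2/\theta_j$ in total. With $\xi=\sqrt n|x_j|$, column $j$ thus costs at most
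$$m\log\{1+C_0(\xi+\xi^2)\}+\xi/(1+\xi)\le C_1\log(1+\xi).$$
Starting from $e+Wx$ and adding $-Wx$ gives the reverse inequality. The same construction with the columns in $J$, at $\beta=\beta_0$, bounds $\min\ell$. ∎

### C.2. Proof of Lemma 2

(i) We use a form of matching pursuit [13]. Form $4K$ disjoint blocks of $M$ columns. Fix $i$, start from $r=e_i$, and examine the blocks in turn. Call a block successful if it contains a column $w$ with $|w'r|\ge\tau\|r\|$. In that case, replace $r$ by $r-\theta w$, where
$$\theta=\mathrm{sign}(w'r)\,\tau\|r\|/(C_0n).$$

Given the earlier blocks, $r$ is fixed. If $r=0$, the block is successful. Otherwise the $M$ variables $w'r/\|r\|$ are jointly Gaussian. Their covariance is a Schur complement of a principal submatrix of $\Psi_i$, so it is at least $\kappa^{-1}I$. They can therefore be written as $N(0,\kappa^{-1}I)$ plus an independent vector. A shift can only reduce the normal probability of a symmetric interval. So the block fails with conditional probability at most
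$$P\{|N(0,1)|<\sqrt\kappa\,\tau\}^M,$$
which is at most $1/2$ for a small enough $c_0$.

By Hoeffding's inequality, there are at least $K$ successes except with probability $\exp(-K/2)$. Stop at the $K$th success. On $\mathcal E$, each success multiplies $\|r\|^2$ by at most $1-\tau^2/(C_0n)$, and $|\theta|\le\tau/\sqrt n$.

Doing this in every cluster gives an array $x$ with
$$S(x)\le mK\log(1+\tau),\qquad \|e-Wx\|^2\le\exp\{-K\tau^2/(C_0n)\}\|e\|^2.$$
Now apply Lemma 1(i) and (iii).

(ii) Let $L_0$ be a large constant. For $L\le L_0$, use $F(e)\le m\kappa n$. For $L>L_0$, take $M=\lfloor q'/n\rfloor$, so that $L/2\le\log M\le L$. Take $K=\lceil C_0n\log L/\tau^2\rceil$. Then $cn/L\le K\le Cn\bar L/L$, and $K\le n/4$ if $L_0$ is large. Part (i) gives $F(e)\le m\kappa n/L+Cn\bar L^2/L$. ∎

### C.3. Proof of Lemma 3

Put $C_3=C_2+2$ and $f=C_3n\bar L^2/L$. Choose $a_0\ge\max\{30,6C_3\}$ so large that $\Lambda^{1/2}\ge6\kappa C_3\bar L$ for all $L\ge1$.

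Suppose that $F\le f$ at some vector with $i$th block $\Lambda e_i$. All terms in the criterion are nonnegative. So some $\Sigma=v^2I+W_i\Theta W_i'$ satisfies
$$\log\det\Sigma\le f,\qquad \Lambda^2e_i'\Sigma^{-1}e_i\le f.$$
Since $n\log v^2\le f\le n\log\Lambda$, we have $v^2\le\Lambda$. With $B=\Lambda^{-1/2}W_i\Theta^{1/2}$, it follows that $I+\Lambda BB'\preceq\Sigma\preceq\Lambda(I+BB')$. Hence
$$\det(I+\Lambda BB')\le\exp(f),\qquad e_i'(I+BB')^{-1}e_i\le f/\Lambda.\tag{C.1}$$

We convert (C.1) into a sparse approximation of $e_i$ by determinantal sampling, a device familiar from column subset selection [4]. The Cauchy–Binet formula gives
$$\det(I+xBB')=\sum_Tx^{|T|}\det(B_T'B_T),$$
where $T$ ranges over sets of columns and the empty determinant is one. Draw $T$ with probability $\det(B_T'B_T)/\det(I+BB')$. The formula with $x=\Lambda$ gives $\mathrm E_T\Lambda^{|T|}\le\exp(f)$, so $\mathrm E_T|T|\le f/\log\Lambda$.

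Applying the formula with $x=1$ to the matrix $(B,e_i)$ gives
$$\det(I+BB'+e_ie_i')=\sum_T\det(B_T'B_T)\{1+\mathrm{dist}^2(e_i,\mathrm{span}\,B_T)\}.$$
By the matrix determinant lemma, this says that
$$\mathrm E_T\,\mathrm{dist}^2(e_i,\mathrm{span}\,B_T)=e_i'(I+BB')^{-1}e_i\le f/\Lambda.$$
By Markov's inequality, some set $T$ therefore satisfies
$$|T|\le K:=\frac{3f}{\log\Lambda}\le\frac{n\bar L}{2L},\qquad \mathrm{dist}^2(e_i,\mathrm{span}\,W_{i,T})\le\frac{3f}{\Lambda}\le\Lambda^{-1/2}\|e_i\|^2.\tag{C.2}$$

It remains to show that (C.2) is unlikely. We use the following bound of Dasgupta and Gupta [3, Lemma 2.2]. The squared projection of a unit vector in $\mathbb R^{n_i}$ onto a uniformly random $\nu$-dimensional subspace is at most $x\nu/n_i$ with probability at most $\exp\{\nu(1-x+\log x)/2\}$, for $0<x<1$.

For a fixed $T$, the orthogonal complement of $\mathrm{span}\,W_{i,T}$ is uniformly distributed and has dimension at least $n_i/2$. So the distance bound in (C.2) holds with probability at most
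$$(2e\Lambda^{-1/2})^{n/4}\le\Lambda^{-n/10}\le\exp(-3n\bar L).$$
The logarithm of the number of sets with $|T|\le K$ is at most
$$K\log\{e(q+n)/K\}\le2KL+n\le2n\bar L.$$
A union bound completes the proof. ∎

### C.4. Proof of Lemma 4

We adapt an argument of Schechtman [16]. First let $e$ and $e'$ be non-random vectors that differ only in block $i$, with $\|e_i\|=\|e_i'\|$. Write $e_i=g+h$ and $e_i'=g-h$. Then $g\perp h$.

Let $O$ be a Haar orthogonal matrix independent of $W$. The law of $W_i$ is invariant under left rotation, and $F$ is unchanged when $W_i$ and the $i$th block of its argument are rotated together. Hence the law of $\sqrt{G(e)}-\sqrt{G(e')}$ is unchanged if the $i$th blocks are replaced by $Og+Oh$ and $Og-Oh$.

Given $W$ and $Og$, the vector $Oh$ is uniform on the sphere of radius $\|h\|$ orthogonal to $Og$. By Lemma 1(i), the difference is a 2-Lipschitz function of $Oh$. It is odd, so its mean is zero. Lévy's inequality [18, Section 5.1] states that a 1-Lipschitz function on the unit sphere of $\mathbb R^\nu$ deviates from its mean by more than $t$ with probability at most $2\exp(-c\nu t^2)$. It gives
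$$P\Big\{\big|\sqrt{G(e)}-\sqrt{G(e')}\big|>C\sqrt{x/n}\,\|e-e'\|\Big\}\le2\exp(-x).$$
Changing one block at a time, the same bound holds for any fixed pair $(e,e^\circ)$, with $2m\exp(-x)$ on the right.

The set $\mathcal U$ has an $n^{-1}$-net of size at most $(Cn^{3/2})^{m(p+d+2)}\le\exp(Cu)$. Take $x$ to be a large multiple of $u$ and apply a union bound over the net. Both $\sqrt G$ and $e\mapsto e^\circ$ are 1-Lipschitz, and $u\le n$. So the bound extends to all of $\mathcal U$ at an additive cost of $C/n$. ∎
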